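\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mod}{\operatorname{mod}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\title[Moser families have positive modulus]{A short proof that Moser
families have positive $p$-modulus for all $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\"assler and Orponen proved that a planar curve family containing an
isometric copy of every $1$-Lipschitz graph has $p$-modulus at least
$c_p>0$ when $p>3$. We give a short, elementary and self-contained
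proof. It works for all $p>2$, the sharp range that they conjectured.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a family of curves in $\R^2$. A Borel function
$\rho\colon\R^2\to[0,\infty]$ is \emph{admissible} for $\Gamma$ if
$\int_\gamma\rho\,d\calH^1\ge1$ for all locally rectifiable
$\gamma\in\Gamma$. The \emph{$p$-modulus} $\Mod_p(\Gamma)$ is the
infimum of $\int_{\R^2}\rho^p$ over admissible $\rho$. A \emph{Moser
family} is a family containing an isometric copy of every plane curve of
length one. We write $G_f=\{(x,f(x)):0\le x\le1\}$, and $|E|$ for the
area of $E$. The letter $\iota$ always denotes an isometry of $\R^2$.

\subsection*{Known results}
In connection with Moser's worm problem, Marstrand \cite{M} proved that
the curves of a Moser family always cover a positive area. F\"assler and
Orponen \cite{FO} strengthened this by proving Theorem~\ref{main} below
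for $p>3$. They noted that it fails for $p\le2$, because all the curves
may pass through one point, and they conjectured that $2$ is the true
threshold for Moser families \cite[Section~5]{FO}. We know of no other
proof of their theorem, and of no earlier result for $2<p\le3$.

\subsection*{What is new}
We give a much shorter proof of the theorem of F\"assler and Orponen.
At no extra cost it covers $2<p\le3$, and so proves their conjecture.

\begin{theorem}\label{main}
Let $p>2$. Suppose that $\Gamma$ contains an isometric copy of $G_f$ for
every $1$-Lipschitz $f\colon[0,1]\to[0,1]$, or that $\Gamma$ is a Moser
family. Then $\Mod_p(\Gamma)\ge c_p>0$, where $c_p$ depends only on $p$.
\end{theorem}

We prove it in the following form.

\begin{proposition}\label{graph}
Let $p>2$, $\alpha=1-2/p$ and $\eps=c\alpha^6$, where $c>0$ is a
sufficiently small absolute constant. If $\rho\colon\R^2\to[0,\infty]$
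is Borel and $\|\rho\|_p<\eps$, then there is a $1$-Lipschitz
$f\colon[0,1]\to[0,1]$ such that
\[
  \int_0^1\rho\bigl(\iota(x,f(x))\bigr)\,dx\le1
  \qquad\text{for every isometry }\iota .
\]
\end{proposition}

Theorem~\ref{main} follows with $c_p=(\eps/2)^p$. Indeed, if
$\|\rho\|_p<\eps/2$, the proposition applied to $2\rho$ gives an $f$
with $\int_{\iota G_f}\rho\,d\calH^1\le\sqrt2/2<1$ for all $\iota$.
Since $\Gamma$ contains a copy of $G_f$, or of a subarc of $G_f$ of
length one, $\rho$ is not admissible.

\subsection*{Comparison with the earlier proof}
We keep the general plan of \cite{FO}: build the graph at random, one
scale at a time, using tubes of width about $k^{-2}2^{-k}$, and combine
an exponential tail bound with a finite net of isometries. A similar
scheme is used for random fractals by Shmerkin and Suomala \cite{SS}.
There are three simplifications.
\begin{enumerate}
\item In \cite{FO}, independent random pieces are joined by
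``exceptional'' parallelograms, which must be estimated separately. To
keep these rare, only about $2^{k/2}$ independent choices are made at
scale $2^{-k}$, and this causes the restriction $p>3$. We join the
random values \emph{along a circle}, and then fold the circle onto an
interval (Lemma~\ref{noise}). Every point of the graph receives an
exactly uniform displacement. There are no exceptional pieces, and we
can make about $2^k$ choices.
\item Our tubes are not nested. In expectation, a new tube is dominated
by an average of translates of the old one, and the induction controls
all translates anyway. So $f$ is just the sum of a series.
\item We work with $\rho$ itself, made lower semicontinuous and
periodic. This removes the decomposition into level sets and both
intersection lemmas of \cite{FO}. Their continuity lemma is replaced by
an inclusion of tubes.
\end{enumerate}

\section{Two lemmas}

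\begin{lemma}\label{noise}
There is a random $4$-Lipschitz function $w\colon\R\to[-1,1]$ such that
\begin{enumerate}
\item[(a)] $w(x)$ is uniformly distributed on $[-1,1]$ for every $x$;
\item[(b)] the restrictions $w|_{[j,j+1]}$ with $j$ even are
independent, and so are those with $j$ odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_j$, $j\in\Z$, be independent uniform points of the circle
$\R/4\Z$. As $x$ runs through $[j,j+1]$, let $\theta(x)$ travel from
$U_j$ to $U_{j+1}$ along the positively oriented arc, at constant speed
less than $4$. Put $w(x)=\operatorname{dist}(\theta(x),0)-1$. Rotating
all the $U_j$ by a fixed angle preserves their joint law and rotates
$\theta(x)$ by that angle. So $\theta(x)$ is uniform on the circle,
which gives (a). Since $w|_{[j,j+1]}$ depends only on $U_j$ and
$U_{j+1}$, (b) holds.
\end{proof}

The second lemma is a standard Chernoff bound.

\begin{lemma}\label{chernoff}
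Let $S$ be a finite sum of independent random variables with values in
$[0,b]$. If $\E S\le1$ and $0<\eta\le1$, then
$\Prob(S>\E S+\eta)\le e^{-\eta^2/(4b)}$.
\end{lemma}

\begin{proof}
Put $\lambda=\eta/(2b)$. Since $e^u\le1+u+u^2$ on $[0,1]$, each summand
$X$ satisfies $\E e^{\lambda X}\le\exp((\lambda+\lambda^2b)\E X)$. By
independence and Markov's inequality, the probability is at most
$\exp(\lambda^2b\,\E S-\lambda\eta)\le e^{-\eta^2/(4b)}$.
\end{proof}

\section{Proof of Proposition~\ref{graph}}

\subsection*{Step 1: enlarging $\rho$}
It suffices to prove the conclusion for a larger function. Write
$\rho^p=\sum_{i}a_i1_{E_i}$ as a countable sum with $a_i>0$, and replace
each $E_i$ by an open superset of only slightly larger area. This makes
$\rho$ lower semicontinuous while keeping $\|\rho\|_p<\eps$.

Next put $\tilde\rho(z)=\sup_{n\in\Z^2}\rho(z+n)$. If $E$ has diameter
less than $1$, its integer translates are disjoint, so
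$\int_E\tilde\rho^{\,p}\le\eps^p$. We replace $\rho$ by $\tilde\rho$.
From now on $\rho$ is lower semicontinuous and $\Z^2$-periodic, and by
H\"older's inequality
\begin{equation}\label{holder}
  \int_E\rho\le\eps|E|^{1-1/p}
  \qquad\text{for all Borel sets $E$ of diameter less than $1$.}
\end{equation}

\subsection*{Step 2: the construction}
For a $1$-Lipschitz $g\colon\R\to[0,1]$ and $0<h<1$, define a tube and
its normalised mass by
\begin{gather*}
  T(g,h)=\{(x,y):-h\le x\le1+h,\ |y-g(x)|\le h\},\\
  A(g,h,\iota)=\frac1{2h}\int_{\iota T(g,h)}\rho
  =\frac1{2h}\int_{-h}^{h}\int_{-h}^{1+h}
     \rho\bigl(\iota(x,g(x)+t)\bigr)\,dx\,dt .
\end{gather*}
For $k\ge10$ let $h_k=k^{-2}2^{-k}$, and set
\[
  f_{10}\equiv\tfrac12,\qquad
  f_{k+1}(x)=f_k(x)+h_kw_k(2^kx),\qquad
  M_k=\sup_\iota A(f_k,h_k,\iota).
\]
Here $w_k$ is a realisation, still to be chosen, of the random function
of Lemma~\ref{noise}. We have $\sum_{k\ge10}4k^{-2}<\frac12$. So,
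whatever the choices, each $f_k$ is $1$-Lipschitz with values in
$[0,1]$, and the $f_k$ converge uniformly to a function $f$ with the
same properties.

The rectangle $T(f_{10},h_{10})$ consists of two halves, each of
diameter and area less than $1$. Thus \eqref{holder} gives
$M_{10}\le\eps/h_{10}\le\frac12$ if $c$ is small.

\begin{claim}
If $M_k\le1$, then $w_k$ can be chosen so that $M_{k+1}\le M_k+4k^{-2}$.
\end{claim}

Given the claim, we choose the $w_k$ in turn and get $M_k\le1$ for all
$k$. By lower semicontinuity and Fatou's lemma, for every $\iota$,
\begin{align*}
  \int_0^1\rho\bigl(\iota(x,f(x))\bigr)\,dx
  &\le\liminf_{k\to\infty}\frac12\int_{-1}^1\int_0^1
     \rho\bigl(\iota(x,f_k(x)+h_kt)\bigr)\,dx\,dt\\
  &\le\liminf_{k\to\infty}M_k\le1 ,
\end{align*}
which is the proposition.

\subsection*{Step 3: proof of the claim}
Let $F(x)=f_k(x)+h_kw(2^kx)$ with $w$ random. Put $\eta=k^{-2}$ and
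$r=(1+\eta)h_{k+1}$, so that $r\le h_k$. We first estimate
$A(F,r,\iota)$ for one fixed $\iota$.

\smallskip
\emph{The mean.}
Let $\tau_t$ be translation by $(0,t)$. By Lemma~\ref{noise}(a),
$F(x)-f_k(x)$ is uniform on $[-h_k,h_k]$ for each $x$. Hence, for every
$t$,
\[
  \E\int_{-h_k}^{1+h_k}\rho\bigl(\iota(x,F(x)+t)\bigr)\,dx
  =A(f_k,h_k,\iota\circ\tau_t)\le M_k .
\]
Averaging over $|t|\le r$ and using $r\le h_k$, we get
$\E A(F,r,\iota)\le M_k\le1$.

\smallskip
\emph{The deviation.}
Let $T_j$ be the part of $T(F,r)$ where $j\le2^kx<j+1$. Then
$A(F,r,\iota)$ is the finite sum of the variables
$X_j=\frac1{2r}\int_{\iota T_j}\rho$. Each $T_j$ has diameter less than
$1$ and area at most $2r\cdot2^{-k}$, and $2r\ge(k+1)^{-2}2^{-k}$. So
\eqref{holder} gives
\[
  0\le X_j\le\eps(2r)^{-1/p}2^{-k(1-1/p)}
  \le\eps(k+1)^{2/p}2^{-\alpha k}\le2\eps k\,2^{-\alpha k}.
\]
By Lemma~\ref{noise}(b), we may apply Lemma~\ref{chernoff} separately to
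the sum over even $j$ and the sum over odd $j$. This yields
\begin{equation}\label{tail}
  \Prob\bigl(A(F,r,\iota)>M_k+2\eta\bigr)
  \le2\exp\Bigl(-\frac{2^{\alpha k}}{8\eps k^5}\Bigr).
\end{equation}

\smallskip
\emph{All isometries at once.}
By periodicity we need only consider isometries with
$\iota(0)\in[0,1]^2$. Let $\delta=\eta h_{k+1}/2$, which is at least
$8^{-k}$ because $k\ge10$. Discretising the translation and the angle,
for both orientations, gives a set $\calN$ of at most
$C\delta^{-3}\le C8^{3k}$ isometries, with $C$ absolute, such that each
such $\iota$ is within $\delta$ of some $\iota'\in\calN$ uniformly on
$[-1,2]^2$.

Since $2^{\alpha k}\ge(\alpha k\log2)^6/6!$ and $\eps=c\alpha^6$, the
right side of \eqref{tail} is at most $2e^{-ak/c}$ for an absolute
constant $a>0$. If $c$ is small enough, then
$C8^{3k}\cdot2e^{-ak/c}<1$ for all $k\ge10$. So some realisation $w_k$
of $w$ gives a function $F=f_{k+1}$ with
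\[
  A(F,r,\iota')\le M_k+2\eta\qquad\text{for all }\iota'\in\calN .
\]
As $F$ is $1$-Lipschitz, the closed $\delta$-neighbourhood of
$T(F,h_{k+1})$ lies in $T(F,h_{k+1}+2\delta)=T(F,r)$. For $\iota$ and
$\iota'$ as above we therefore have
$\iota T(F,h_{k+1})\subset\iota'T(F,r)$, and hence
\[
  A(F,h_{k+1},\iota)\le(1+\eta)A(F,r,\iota')
  \le(1+\eta)(M_k+2\eta)\le M_k+4\eta .
\]
This proves the claim, and with it Proposition~\ref{graph} and
Theorem~\ref{main}. \qed

\section{A consequence for areas}

F\"assler and Orponen deduced from their theorem that the set $K$ below
has outer measure at least a constant times $\ell^p$, for each $p>3$.
Our value of $c_p$ gives the right order up to a logarithmic factor.

\begin{corollary}
Let $0<\ell\le1$. For each plane curve $\gamma$ of length one, choose an
isometry $\iota_\gamma$ and an $\calH^1$-measurable set
$E_\gamma\subset\gamma$ with $\calH^1(E_\gamma)\ge\ell$. Then
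$K=\bigcup_\gamma\iota_\gamma(E_\gamma)$ has outer measure at least
$c_0\,\ell^2/\log^{12}(e/\ell)$, where $c_0>0$ is absolute.
\end{corollary}

\begin{proof}
Let $U\supset K$ be open. Then $\ell^{-1}1_U$ is admissible for the
Moser family $\{\iota_\gamma(\gamma)\}$, so
$|U|\ge\ell^pc_p=(c\alpha^6\ell/2)^p$ for every $p>2$. Take $p=2+1/L$
with $L=\log(e/\ell)\ge1$. Then $\alpha\ge1/(3L)$, so
$|U|\ge(c_1\ell L^{-6})^{2+1/L}$ for an absolute $c_1\in(0,1]$. Finally,
$(c_1\ell L^{-6})^{1/L}\ge c_1e^{-7}$.
\end{proof}

The exponent of $\ell$ cannot be lowered: one may move every curve to
start at the origin and keep only its part in the disc of radius $\ell$
about the origin.

\end{document}
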